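\documentclass[leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\C}{\mathcal C}
\newcommand{\Z}{\mathcal Z}
\newcommand{\B}{\mathcal B}
\newcommand{\X}{\mathfrak X}
\newcommand{\m}{\mathfrak m}
\newcommand{\x}{\mathbf x}
\newcommand{\Kb}{\bar K}
\newcommand{\Xb}{\bar X}
\newcommand{\Zb}{\bar Z}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Res}{Res}
\title{Classification and enumeration of special metacyclic covers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Special covers with group $\ZZ/p^n\rtimes\ZZ/m$ govern the bad reduction of three point covers whose group has a cyclic Sylow $p$-subgroup. For $n=1$, Wewers showed that their branch points never coalesce, and classified them up to solving a system of equations in characteristic $p$. We classify them for all $n$, wild branching included. The branch points can coalesce, but only at integral levels smaller than $n$. The special covers form finitely many closed polydisks, and we give a closed formula for their number.
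\end{abstract}

\section*{Introduction}

Raynaud \cite{Ra} attaches to a three point Galois cover with bad reduction an auxiliary cover, with a simpler group and additional branch points. If $p$ divides the group order exactly once, this leads to the \emph{special covers} of Wewers \cite{W1}, with group $\ZZ/p\rtimes\ZZ/m$. Wewers proves that their branch points are distinct modulo $p$, and that each solution of a certain system of equations in characteristic $p$ lifts to a special cover. He counts the solutions for four branch points and asks for a general formula. Wild branch points are allowed in \cite{W2}, and rigidity of the solutions is studied in \cite{W3}. Obus \cite{O1,O2,O3} has extended the auxiliary cover to cyclic Sylow subgroups of any order, and has located the additional branch point for $m=2$, under mild hypotheses.

Here we treat the group $H=\ZZ/q\rtimes\ZZ/m$, where $q=p^n$ is arbitrary, $m>1$ divides $p-1$, and the action is faithful. Let $k$ be an algebraically closed field of characteristic $p$ and $\Kb$ an algebraic closure of $W(k)[1/p]$, with $\val(p)=1$. A \emph{signature} is a tuple $\sigma=(\sigma_1,\ldots,\sigma_r)$ in $\frac1{p-1}\ZZ$, with $r\ge3$, such that
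\[
 0\le\sigma_1,\sigma_2,\sigma_3<1<\sigma_4,\ldots,\sigma_r<2,\qquad \sum_i(\sigma_i-1)=-2 .
\]
We take $m$ to be its least common denominator. A special $H$-cover of signature $\sigma$ is branched at $x_1=0$, $x_2=1$, $x_3=\infty$ and $x_4,\ldots,x_r$. Its stable reduction is separable exactly over one tail $\Xb_i$ for each $\sigma_i\ne0$, where it has conductor $\sigma_i$ (Definition \ref{special}).

Let $\Gamma$ be the tree of disks spanned by the $x_i$, rooted at the median $v_0$ of $0,1,\infty$. Its \emph{vertices} are the points of valence at least three. Lengths are measured by the valuation of the radius. The \emph{level} $\ell$ is the function on $\Gamma$ which vanishes at $v_0$ and grows with slope $1+\sum_{i\in I}(\sigma_i-1)$ along an edge leading to the points $x_i$, $i\in I$.

\begin{thmA}
For a special $H$-cover, every vertex of $\Gamma$ has level in $\{0,1,\ldots,n-1\}$, and the tail $\Xb_i$ corresponds to the closed disk $D_i\ni x_i$ of level $n+\frac1{p-1}$.

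Conversely, take a tree with leaves $1,\ldots,r$ and levels in $\{0,\ldots,n-1\}$ on its vertices, zero at the median of $1,2,3$ and strictly increasing away from it. It comes from a special cover if and only if no leaf $j$ with $\sigma_j=\frac p{p-1}$ is attached to the root.
\end{thmA}

For $n=1$ the root is the only vertex, which is Theorem A of \cite{W1}. For $n\ge2$ and $r\ge4$, every signature has special covers with coalescing branch points.

In Section \ref{lift} we define \emph{degeneration data}. These are objects in characteristic $p$, consisting of a tree as above and of $\mu_q$-torsors attached to its vertices. Put
\[
 M(Q)=M(Q;\sigma):=(Q-1)\,(r-3)!\,\prod_{j=4}^r\bigl((Q-1)\sigma_j-Q\bigr).
\]

\begin{thmB}
Every special $H$-cover gives rise to a degeneration datum, and every degeneration datum lifts to a special cover. The special lifts of a datum form exactly one closed polydisk, which the branch points identify with $D_4\times\cdots\times D_r$. Up to isomorphism, the special covers of signature $\sigma$ form a disjoint union of exactly
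\[
 \frac{M(p^n)-M(p^{n-1})}{m}
\]
such polydisks.
\end{thmB}

In particular, the equations of \cite{W1} have exactly $(r-3)!\prod_{j\ge4}((p-1)\sigma_j-p)$ solutions. This answers the question at the end of that paper. The theorem also confirms the expectation of \cite[\S3.1]{W1} that the sufficient condition for specialty given there is necessary. We do not discuss fields of definition, nor the question which special covers are auxiliary covers.

Our method is to lift the $\ZZ/q$-cover to a $\ZZ_p$-tower and to study its Hodge--Tate differential (cf.\ \cite{Co}). This gives a $p$-adic analogue of the period map of Deligne and Mostow \cite{DM}. Lemma \ref{key} extends the key lemma of \cite[\S2.3]{W1}. The local counting problems concern differentials on $\PP^1$ with prescribed residues. Two of the three that we meet have known analogues over $\mathbb C$, see \cite{BR,CP,GT}; we solve them directly in characteristic $p$.

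\section{Special covers and their periods}

After fixing notation, we describe the metacyclic covers with given branch points by their reductions at the vertices of $\Gamma$. Then we attach differential forms to them.

\subsection{Special covers}

Let $\OO\supset\m$ be the valuation ring of $\Kb$ and its maximal ideal, and let $R$ denote a sufficiently large finite extension of $W(k)$. Let $\chi:\ZZ/m\to\ZZ_p^\times$ be the faithful character defining $H$. A subscript $\chi$ denotes the $\chi$-eigenspace.

The indices $1,2,3$ are \emph{old}, the others \emph{new}. Let $s_i$ be the fractional part of $\sigma_i$ and $b_i=(p-1)s_i$, so $\sum s_i=1$. We call $i$ \emph{wild} if $s_i=0$ and \emph{tame} otherwise. Given $\x=(x_i)$, we apply an element of $\mathrm{PGL}_2(\OO)$ so that all $x_i$ lie in $\OO$. Define $Z=Z_\x$ and a differential on it by
\[
 z^m=\prod_i(x-x_i)^{ms_i},\qquad \omega_\x=\frac{z\,dx}{(x-x_1)(x-x_2)(x-x_3)},
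\]
with $\ZZ/m$ acting on $z$ through $\chi$.

\begin{defn}\label{special}
Let $f:Y\to\PP^1$ be a connected $H$-cover, branched exactly at the $x_i$, with $Y/(\ZZ/q)=Z$. Let $\bar Y\to\Xb$ be its stable reduction, the ramification points being marked. We call $f$ \emph{special} if the components of $\Xb$ over which it is separable are distinct tails $\Xb_i$, one for each tame $i$, such that $x_i$ specializes to $\Xb_i$ and the highest upper ramification jump at the node of $\Xb_i$ is $\sigma_i$.
\end{defn}

For $n=1$ and no wild points this is the notion of \cite{W1}. By the vanishing cycles formula \cite[Theorem 3.14]{O1}, the strong auxiliary cover \cite[\S7]{O2} of a three point cover with cyclic Sylow $p$-subgroup is special whenever $m>1$.

Let $U_\x\subset Z$ be the complement of the points above the wild $x_i$. The group $H^1(U_\x,\mu_{p^N})_\chi$ is free of rank $r-2$ over $\ZZ/p^N$, being the cohomology of a free group of rank $r-1$ with values in a character which is nontrivial modulo $p$. Fix $\zeta_q$. Then connected $H$-covers with quotient $Z$, unbranched outside the $x_i$, correspond to elements of order $q$ in $H^1(U_\x,\mu_q)_\chi$, modulo the free action of $\chi(\ZZ/m)$. The space
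\[
 V=\Bigl\{\,P(x)\,z\,dx\big/\textstyle\prod_i(x-x_i)\ :\ \deg P\le r-3\,\Bigr\}
\]
of $\chi$-forms regular on $U_\x$ with at most simple poles also has dimension $r-2$.

A closed disk $v$ defines a valuation $\val_v$ and a residual $\ZZ/m$-cover $\Zb_v\to\PP^1_k$, possibly disconnected. We put $\val_v(g\,dt)=\val_v(g)$ if $v$ is the unit disk for $t$. The directions at $v$ are the points $\tau\in\PP^1_k$. A nonzero $\chi$-form $\eta$ on $\Zb_v$ is a unit times $t^{\sigma_\tau}dt/t$ near $\tau$, where $t$ is a parameter of $\PP^1_k$ at $\tau$, and
\begin{equation}\label{balance}
 \sum_\tau(\sigma_\tau(\eta)-1)=-2 .
\end{equation}
We have $\ell(v)=\val_v(\omega_\x)$ on $\Gamma$, and use this to define $\ell$ for all disks.

Let $v$ be a vertex and $\rho_v$ its valence minus two, so $\sum_v\rho_v=r-2$. The \emph{children} $c$ of $v$ are its neighbours (vertices or leaves) away from the root, and $\tau_c\in k$ are their directions. We let $s_c$, $b_c$, $\sigma_c-1$ be the sums of the $s_i$, $b_i$, $\sigma_i-1$ over the set $I_c$ of leaves at or beyond $c$. We use the same notation for any set of indices. We call $c$ old if $I_c$ contains an old index, and new otherwise. After division by a constant of valuation $\ell(v)$, the form $\omega_\x$ reduces at $v$ to
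\begin{equation}\label{omv}
 \bar\omega_v=\frac{z\,dx}{\prod_{c\text{ old}}(x-\tau_c)},\qquad z^{p-1}=F:=\gamma\prod_c(x-\tau_c)^{b_c},\quad\gamma\in k^\times .
\end{equation}
Here $x$ and $z$ denote reductions of rescaled coordinates. For a leaf $i$ with parent $v_i$, choose $\pi_i$ with $|\pi_i|=\min_{j\ne i}|x_i-x_j|$, and let $B_i$ be the open disk $|x-x_i|<|\pi_i|$.

\subsection{Differentials in characteristic $p$}

Let $\C$ be the Cartier operator. A form is \emph{nilpotent} if a power of $\C$ kills it.

\begin{lem}\label{exact}
Let $\eta$ be a form on $\PP^1_k$ without residues, with poles of orders $n_c\le p$. If $\eta=O(x^{-e-1})\,dx$ at $\infty$, where $\sum(n_c-1)<e\le p$, then $\eta=0$.
\end{lem}
\begin{proof}
Partial fractions give $\eta=dh$ with $h(\infty)=0$ and $\deg h<e$. As $e\le p$, the function $h$ vanishes to order at least $e$ at $\infty$. So $h=0$.
\end{proof}

Let $W_v$ be the space of forms $gz\,dx$ with $g=\sum_c e_c/(x-\tau_c)$, such that $g=O(x^{-2})$, and $g=O(x^{-3})$ if $v=v_0$. It has dimension $\rho_v$. It consists of the $\chi$-forms whose poles are simple and lie in the direction of the root or of a wild child. Since $z=z^p/F$, we have for every $g=\sum e_c/(x-\tau_c)$, and also for $g=1$ if $\deg F\ge2$,
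\begin{equation}\label{cartier}
 \C(gz\,dx)=\sum_c\Bigl(\Res_{\tau_c}\frac{g\,dx}F\Bigr)^{1/p}\frac{z\,dx}{x-\tau_c}.
\end{equation}

\begin{lem}\label{key}
\begin{enumerate}
\item[(i)] $\C$ is bijective on $W_v$.
\item[(ii)] Let $\eta=\bar\omega_v$, or let $\eta=\bar\omega_v\bigl(e+\sum_{c\text{ new}}e_c/(x-\tau_c)\bigr)\ne0$. In the second case assume that $e=0$ if $v\ne v_0$, and that some $e_c$ vanishes if $v$ has no old child. Then $\eta$ is the sum of an exact form and a nonzero element of $W_v$. In particular $\eta$ is not nilpotent.
\end{enumerate}
\end{lem}
\begin{proof}
The space $W_v$ is stable under $\C$. If $gz\,dx\in W_v$ is killed by $\C$, apply Lemma \ref{exact} to $g\,dx/F$ with $e=\deg F+1$. This proves (i).

For $v=v_0$ we have $\eta\in W_v$. Let $v\ne v_0$. Since $1\le b_v\le p-1$, we have $s_v\ne0$ in $k$, and likewise $s_c\ne0$ for new $c$. As $dz=\sum s_cz\,dx/(x-\tau_c)$, the forms $z\,dx/(x-\tau_c)$ span $W_v\oplus k\,dz$. Except when $\eta=z\,dx$, the form $\eta$ visibly lies in this span and not in $k\,dz$. In the remaining case $b_v\ge2$, so $1+s_v\ne0$ in $k$. Translate so that $\sum s_c\tau_c=0$. Then
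\begin{equation}\label{xz}
 (1+s_v)\,z\,dx=d(xz)-\sum_cs_c\tau_c\frac{z\,dx}{x-\tau_c},
\end{equation}
and the last sum is a nonzero element of $W_v$.
\end{proof}

By (i) this element of $W_v$ is unique. We write it as $[\eta]$.

\subsection{Kummer classes}

Call a vertex \emph{split} if it has a child with $s_c=1$. This means that $\Zb_v$ consists of $m$ lines. The split vertices form a chain starting at the root, which is empty unless there are at least two wild points.

Let $T_v=\varprojlim H^1_{\rm fl}(\Zb_v^\circ,\mu_{p^N})_\chi$, where $\Zb_v^\circ$ is the complement of the points above the directions of $\Gamma$. Its elements are compatible systems of functions modulo $p^N$th powers, and have orders in $\ZZ_p$ at the removed points. These orders vanish at ramification points of $\Zb_v\to\PP^1_k$. The module $T_v$ is free. By Lemma \ref{key}(i), or trivially if $v$ is split, $d\log$ identifies $T_v\otimes k$ with the space of $\chi$-forms having at most simple poles at the removed points and no others. The operator $\C$ is bijective on this space, with fixed points $T_v/p$.

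Let $T_v^0\subset T_v$ be the kernel of the order at the nodes leading to children. Then $T_v^0\otimes k=W_v$. Unless $v$ is split we have $T_v^0=T_v$; if it is split, the order maps $T_v/T_v^0$ isomorphically onto $\ZZ_p$. Let
\[
 T\subset\bigoplus_vT_v
\]
consist of the families whose two orders at each node add up to zero. Choosing the components from the leaves towards the root, we see that $T$ is a direct summand of rank $\sum\rho_v=r-2$.

The \emph{class} $\X$ of $\x$ is the set of $\x'$ with the same $x_1,x_2,x_3$ and with $(x'_i-x'_j)/(x_i-x_j)\in1+\m$ for all $i\neq j$. Thus $\X=\x+\m L$ for the lattice
\[
 L=\{\xi\in\Kb^r:\ \xi_1=\xi_2=\xi_3=0,\ |\xi_i-\xi_j|\le|x_i-x_j|\}.
\]
It is an open polydisk, with ring $R[[y]]$ in $r-3$ variables. The objects $\Gamma$, $\ell$, $\Zb_v$ and $T$ depend only on $\X$. The curves $Z_\x$ have a semistable model $\Z$ over $R[[y]]$ whose closed fibre $\Zb$ is the union of the $\Zb_v$ with $v$ not split. It is obtained from the admissible cover by contracting rational chains. The points above the wild $x_i$ give sections of its smooth locus.

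\begin{prop}\label{kummer}
For $\x\in\X$, reduction at the vertices gives an isomorphism $H^1(U_\x,\mu_{p^N})_\chi\cong T/p^N$. If the functions $u_N$ represent $\theta\in T$, then $du_N/u_N$ converges at every disk to a form $\omega(\theta)\in V$, with $\val_v\omega(\theta)\ge0$. As $\x$ varies, the torsors form a family, and the $\omega(\theta)$ are the restrictions of a closed $\chi$-form $\Omega$ on the total space $\Z$, regular up to logarithmic poles along the wild sections.
\end{prop}
\begin{proof}
The $\chi$-eigensheaf of $\OO_Z$ on $\PP^1$ is $\OO(-1)$. As $H^0(\Zb,\OO)_\chi=0$, constancy of the Euler characteristic gives $H^1(\Zb,\OO)_\chi=0$. The kernel of the surjection $\Pic\Z\to\Pic\Zb$ has a complete filtration by sums of copies of $H^1(\Zb,\OO)$, so its $\chi$-part vanishes. Hence
\[
 \Pic(\Z)[p^N]_\chi=\bigoplus_v\Pic(\Zb_v)[p^N]_\chi,\qquad (\Pic(\Z)/p^N)_\chi=0 .
\]
For the first equality, note that $k^\times$ is uniquely $p$-divisible. For the second, note that $\Pic^0\Zb$ is divisible and every component of $\Zb$ has a nontrivial stabilizer.

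Let $A$ be the $\chi$-part of the group of rational functions on $\Z$, modulo $p^N$th powers, whose divisor is a combination of wild sections plus $p^N$ times a Cartier divisor. By the above, $A$ is an extension of the group of all $\chi$-equivariant orders at the wild points by $\bigoplus_v\Pic(\Zb_v)[p^N]_\chi$. An element of $T/p^N$ with zero orders at the wild points has zero orders at all nodes, by the residue theorem on the split components. So reduction maps $A$ isomorphically onto $T/p^N$. This map factors through $H^1(U_\x,\mu_{p^N})_\chi$, which has the same order. The first claim follows.

Locally on $\Z$, an element of $A$ is a $p^N$th power times a product of a unit and powers of equations of wild sections. The logarithmic derivatives of these products glue modulo $p^N$. Since $\Z$ is proper, they converge to a form $\Omega$ as required.
\end{proof}

We extend $\omega$ linearly to $T\otimes\Kb$.

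\begin{lem}\label{lead}
Let $\alpha\in T\otimes\Kb$, let $v$ be a vertex and $g$ a rational function on $Z$. If $\val_v(\omega(\alpha)+dg)\ge0$, then $\alpha_v\in T_v\otimes\OO$, and $\omega(\alpha)+dg$ reduces to $\bar\alpha_v$ plus a nilpotent form.
\end{lem}
\begin{proof}
Work in the completion above $v$, with $t$ a coordinate for $v$. The Hasse derivatives $\partial^{(i)}$ with respect to $t$ preserve integrality, and $\partial^{(p^N-1)}h'=p^N\partial^{(p^N)}h$. Moreover $\C^N(\bar u\,dt)=(\partial^{(p^N-1)}\bar u)^{1/p^N}dt$. So an integral form $h'\,dt$ has nilpotent reduction, whether or not $h$ is integral. The same then holds for integral limits of exact forms.

Lift a basis $(e_a)$ of $T_v$ to compatible systems of units, with logarithmic derivatives $\omega_a$. A system with trivial reduction is represented by principal units, and these have logarithms. Hence, if $\alpha_v=\sum\alpha_ae_a$, the form $\omega(\alpha)+dg-\sum\alpha_a\omega_a$ is a limit of exact forms. If some $|\alpha_a|>1$, rescaling would give a nonzero nilpotent element of $T_v\otimes k$. This is impossible, and the lemma follows.
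\end{proof}

\subsection{The period map}

By Lemma \ref{lead} the map $\omega:T\otimes\Kb\to V$ is injective, hence bijective. Define $\Pi(\x)$ by $\omega(\Pi(\x))=\omega_\x$, and put
\[
 \Lambda=\{\alpha\in T\otimes\Kb:\ \val(\alpha_v)\ge\ell(v)\text{ for all }v\}.
\]
By Lemmas \ref{key} and \ref{lead}, the component $\Pi(\x)_v$ has valuation $\ell(v)$ and leading term $[\bar\omega_v]$.

\begin{prop}\label{period}
The map $(\x',\lambda)\mapsto\lambda\Pi(\x')$ is a bijection from $\X\times(1+\m)$ onto $\Pi(\x)+\m\Lambda$.
\end{prop}
\begin{proof}
The matrix of $\omega$ over $R[[y]][1/p]$ is invertible at every point, hence invertible. The coordinates of $\Pi$ in a basis of $\Lambda$ are bounded by $1$, so they lie in $R[[y]]$. By the inverse function theorem, it suffices to show that the derivative $\alpha$ in a direction $(\xi,e)\in L\oplus\OO$ which is nonzero modulo $\m$ does not lie in $\m\Lambda$.

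If $|e|=1$, let $v=v_0$. Otherwise choose $i\ne j$ with $|\xi_i-\xi_j|=|x_i-x_j|$ and this number maximal, and let $v$ be the smallest disk containing $x_i$ and $x_j$. Choose $i_0\in I_v$, old if possible. Because $\Omega$ is closed, the derivatives of the forms $\omega(\theta)$ with respect to $y$ are exact. So $\omega(\alpha)$ is, up to an exact form, the derivative of $\lambda\omega_\x$. Adding $\xi_{i_0}d(\omega_\x/dx)$, we obtain
\[
 \omega(\alpha)+dg=\omega_\x\Bigl(e-\sum_i(\sigma_i-1)\frac{\xi_i-\xi_{i_0}}{x-x_i}\Bigr).
\]
By the choice of $v$, the terms with $i\notin I_v$ reduce to zero at $v$. So do the terms belonging to an old child or to the child containing $i_0$. The reduction is therefore a nonzero form as in Lemma \ref{key}(ii). Lemma \ref{lead} gives $\val(\alpha_v)=\ell(v)$.
\end{proof}

\section{The structure of special covers}

In this section we prove the first half of Theorem A, by comparing the ramification of $Y\to Z$ with the size of $\omega(\theta)$. Here $\theta\in T$, and $Y\to Z$ is the torsor given by $\theta$ modulo $q$. We call the pair $(\x,\theta)$ special if $Y\to\PP^1$ is.

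\subsection{The depth}

Let $v$ be a disk and $J\subset\ZZ/q$ the inertia group of a valuation of $Y$ above it. Let $w$ be a function on $Y$ reducing there to a separating element. Kato's \emph{depth} is
\[
 \delta(v)=\sum_{1\ne g\in J}\val(gw-w)+\max_{1\ne g\in J}\val(gw-w),
\]
and $\delta(v)=0$ if $J=1$. We use the following facts. For the first two see \cite{Ka} and \cite[\S5]{OW}. The third follows by induction from \cite[Theorem 4.3]{W4}.
\begin{enumerate}
\item[(K1)] $\delta$ is continuous and piecewise affine on paths. If $\delta(v)=0$, its slope in a direction $\tau$ is the highest upper jump of the residual cover at $\tau$.
\item[(K2)] If $\delta(v)>0$, there is a nonzero $\chi$-form $\eta_v$ on $\Zb_v$, the differential Swan conductor, such that $\delta$ has slope $-\sigma_\tau(\eta_v)$ in each direction $\tau$. If no $x_i$ lies in that direction, then $\sigma_\tau(\eta_v)\ge1$.
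\item[(K3)] If $0<\delta(v)<p/(p-1)$, then $\eta_v$ is nilpotent.
\end{enumerate}

Let $B\subset U_\x$ be an open disk with coordinate $t$. On $B$ we may take the $u_N$ in $1+tR[[t]]$. They converge to $\exp\int_0^t\omega(\theta)$, which represents $\theta$ on $B$. Thus
\begin{equation}\label{split}
 \text{$Y\to Z$ splits over $\{\val t>a\}$}\iff \text{$\exp\bigl(\tfrac1q\textstyle\int_0^t\omega(\theta)\bigr)$ converges there.}
\end{equation}
The next lemma is a case of the small radius principle, cf.\ \cite{Yo}.

\begin{lem}\label{young}
We have $\max\bigl(\delta(v)-\frac1{p-1},0\bigr)=\max\bigl(n-\val_v\omega(\theta),0\bigr)$.
\end{lem}
\begin{proof}
Let $B$ be a general residue disk of $Z$ above $v$. It is the quotient by $J$ of a disk with coordinate $w$, on which the $|gw-w|$ are constant, and $t$ is a unit times $\prod_{g\in J}(w-g(0))$. The Newton polygon of this product shows that, for $a\ge0$, the cover splits over $\{\val t>a\}$ exactly if $a\ge\delta(v)$.

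On the other hand $\omega(\theta)/dt\in c\,R[[t]]^\times$ with $\val c=\val_v\omega(\theta)$. If $a\ge\frac1{p-1}$, the integral in \eqref{split} is $ct$ times a unit of absolute value one on $\{\val t>a\}$. So the exponential converges exactly if $\val c-n+a\ge\frac1{p-1}$.
\end{proof}

\subsection{The levels are integers}

Call $(\x,\theta)$ \emph{adapted} if all vertices have level less than $n$ and
\begin{equation}\label{adapted}
 \omega(\theta)=\lambda\,\omega_\x\prod_{j\ge4}\frac{x-\xi_j}{x-x_j},\qquad\lambda\in\OO^\times,\quad\xi_j\in B_j .
\end{equation}

\begin{thm}\label{structure}
A special pair $(\x,\theta)$ is adapted, the levels of its vertices are integers, and $\Xb_i$ corresponds to $D_i$.
\end{thm}
\begin{proof}
The vertices of $\Gamma$ are inseparable components of $\Xb$. On the annulus at a node of $\bar Y$, the functions $gw-w$ have no zeros, so $\delta$ is affine on the corresponding edge. On the residue disk at a smooth point of an inseparable component, they have no zero, or a simple zero at a ramification point. So $\delta$ has slope $-1$ in the first kind of direction, and slope $0$ towards a wild $x_i$. By (K1) it has slope $-\sigma_i$ on the edge leading to $\Xb_i$.

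These slopes are opposite to those of $\ell$. Using (K2) and \eqref{balance}, we proceed from the tails towards the root. We find that $\delta+\ell$ is constant on the tree of $\Xb$, and that $\eta_v$ has the same divisor as $\bar\omega_v$ at every vertex $v$.

Since $\theta\notin pT$, some $\theta_v$ is nonzero modulo $p$. At this vertex $\val_v\omega(\theta)=0$ by Lemma \ref{lead}, so $\delta(v)=n+\frac1{p-1}$. By Lemma \ref{young} this is the largest possible value of $\delta$. As $\delta(v_0)=\delta(v)+\ell(v)$, we conclude that
\[
 \delta+\ell=n+\tfrac1{p-1}
\]
on the tree of $\Xb$. This identifies the tails.

If a vertex had level at least $n$, then $0<\delta(v)\le\frac1{p-1}$. By (K3) the form $\bar\omega_v$ would be nilpotent, contradicting Lemma \ref{key}. So all levels are less than $n$.

Now Lemma \ref{young} gives $\val\omega(\theta)=\ell$ near the vertices. Write $\omega(\theta)/\omega_\x=P/\prod_{j\ge4}(x-x_j)$ with $\deg P\le r-3$. This function has absolute value one at $v_0$ and near the boundary of each $B_j$. So $P$ has a root in each $B_j$, and \eqref{adapted} follows. Finally, Lemmas \ref{key} and \ref{lead} give $\ell(v)=\val(\theta_v)$. This is an integer because $\theta_v$ lies in the $\ZZ_p$-module $T_v$.
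\end{proof}

\section{Construction of special covers}

We express specialty of an adapted pair by one inequality for each new point. Then we solve these inequalities by moving the branch points, keeping $\theta$ fixed.

\subsection{A criterion for specialty}

Let $(\x,\theta)$ be adapted. As above, its levels are integers. For tame $i$ put
\[
 \nu_i=n-\ell(v_i)\ge1,\qquad \epsilon_i=\bigl(\nu_i+\tfrac1{p-1}\bigr)/\sigma_i,\qquad t_i=(x-x_i)/\pi_i ,
\]
so that $D_i=\{\val t_i\ge\epsilon_i\}$. On a disk of $Z$ above $B_i$ we write
\[
 \Phi_i:=\frac1q\int\omega(\theta)=\sum_{a\ge0}\phi_{i,a}\,t_i^{s_i+a}.
\]
By \eqref{adapted}, $\val((s_i+a)\phi_{i,a})\ge-\nu_i$, with equality if $s_i+a=\sigma_i$. Note that $s_i+b_i=ps_i$. For new $j$ we have $b_j\ge1$, which gives
\begin{equation}\label{ineq}
 ps_j\ge\sigma_j,\qquad \epsilon_j-\nu_j\le(1-\nu_j)/p\le0 .
\end{equation}
Fix a primitive $p^2$th root of unity $\zeta$, and choose $\phi_j^*$ with
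\[
 (\phi_j^*)^p=\frac{(\zeta-1)^p}{\zeta^p-1}\;p\,\phi_{j,b_j}.
\]
The fraction is a unit, so $\val\phi_j^*\ge-\nu_j/p$.

\begin{prop}\label{crit}
For an adapted pair the following are equivalent.
\begin{enumerate}
\item[(a)] It is special.
\item[(b)] $Y\to Z$ splits above $\{\val t_i>\epsilon_i\}$ for all tame $i$.
\item[(c)] $\val(\phi_{j,0}-\phi_j^*)\ge\epsilon_j-\nu_j$ for all new $j$.
\end{enumerate}
\end{prop}
\begin{proof}
If (a) holds, then $Y\to Z$ has \'etale reduction above $D_i$, by Theorem \ref{structure} and purity. This gives (b).

Assume (b). By Lemma \ref{young}, $\delta+\ell=n+\frac1{p-1}$ between and near the vertices of $\Gamma$, and along the rays to wild points. On the path from $v_i$ to $D_i$, the slope of $\delta$ starts at $-\sigma_i$. By (K2) and \eqref{balance} it cannot decrease while $\delta>0$. Since $\delta(D_i)=0$, it equals $-\sigma_i$ throughout. So the residual cover at $D_i$ is separable with jump $\sigma_i$. By purity the preimage of $D_i$ has smooth reduction. The ramification points stay distinct, and each component carries at least $p\ge3$ of them. Hence $D_i$ is a tail of $\Xb$.

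In a direction leaving $\Gamma$ outside the $D_i$, (K2) and \eqref{balance} force $\delta$ to have slope $-1$ on all outgoing paths until it vanishes. At the disk where it first vanishes, the residual cover is a cyclic \'etale cover of the affine line with jump $1$. Its components are affine lines. So the preimage of this disk is a union of disks without ramification points, and contributes no component to the stable reduction. Finally, $\theta\notin pT$ by \eqref{adapted}, and the residue of $\omega(\theta)$ above a wild $x_i$ has valuation $\ell(v_i)<n$. So $Y$ is connected and branched at every $x_i$. This proves (a).

For the equivalence of (b) and (c) we use \eqref{split}, and drop the index $i$. A term of $\Phi$ with exponent $e$, where $\val e=h$, has valuation greater than $-\nu-h+e\epsilon$ on the disk $\val t>\epsilon$. This bound is at least $\frac1{p-1}$ if $e\ge(h+1)\sigma$. Now $e/p^h$ again lies in $s+\ZZ_{\ge0}$. So either $e\ge p^h\sigma$, or the point is new and $e=p^hs\ge p^{h-1}\sigma$. Therefore all terms can be ignored, except those with exponents $s$ and $ps$ at a new point.

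Let $E$ be the Artin--Hasse exponential and $\mu=\phi^*/(\zeta-1)$. As in \cite{Ma},
\[
 E(\zeta\mu t^s)/E(\mu t^s)=\exp(\phi^*t^s+\phi_bt^{ps}).
\]
This converges on our disk, because $\val\mu\ge-\sigma\epsilon/p\ge-s\epsilon$. What remains is $\exp((\phi_0-\phi^*)t^s)$. It converges exactly if $\val(\phi_0-\phi^*)\ge\frac1{p-1}-s\epsilon=\epsilon-\nu$.
\end{proof}

\subsection{Moving the branch points}

Put $\kappa_j=\min(\epsilon_j,\ \nu_j-\nu_j/p)$. By Proposition \ref{crit}, a special pair satisfies
\begin{equation}\label{close}
 \val\phi_{j,0}\ge\kappa_j-\nu_j\qquad\text{for all new $j$.}
\end{equation}
We move each new point $x_j$ to $x_j+\pi_jy_j$. This stays within $\X$ for $y_j\in\m$, and the $\phi_{j,a}$ become elements of $R[[y]][1/p]$. Let $\B(\x)$ be the closed polydisk given by $\val y_j\ge\kappa_j$.

\begin{lem}\label{linear}
If $(\x,\theta)$ is adapted and satisfies \eqref{close}, then on $\B(\x)$
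\[
 \phi_{j,a}(y)\equiv\phi_{j,a}(0)+(s_j+a+1)\,\phi_{j,a+1}(0)\,y_j\pmod{\OO}.
\]
\end{lem}
\begin{proof}
Let $g_i$ be the coefficient of $dy_i$ in $\Omega/q$, with respect to the coordinates $(x,y)$. Since $\Omega$ is a closed $\chi$-form, it equals $q\,d\Phi_j$ above $B_j$. So there $g_i$ is the derivative $\partial\Phi_j/\partial y_i$ at fixed $x$. Hence $g_i$ is a $\chi$-function which is regular except above $x_i$, where it starts with $-s_i\phi_{i,0}t_i^{s_i-1}$. Such a function is a multiple of $z/(x-x_i)$, so
\[
 g_i=-s_i\phi_{i,0}\;t_i^{s_i-1}\prod_{h\ne i}\Bigl(\frac{x-x_h}{x_i-x_h}\Bigr)^{s_h}.
\]
Outside $B_i$ each fraction has absolute value at most $|t_i|$, and the exponents add up to zero. So $g_i/\phi_{i,0}$ has an integral expansion on every $B_j$. Comparing coefficients gives
\begin{equation}\label{ode}
 \frac{\partial\phi_{j,a}}{\partial y_i}=\delta_{ij}(s_j+a+1)\phi_{j,a+1}+G_{ija}\,\phi_{i,0},\qquad G_{ija}\in R[[y]].
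\end{equation}

Fix $y\in\B(\x)$, and write $\phi^{(N)}$ for the $N$th derivative of $u\mapsto\phi(uy)$ at $u=0$. Put $\kappa=\min\kappa_j$ and $\beta=\min(2\kappa_j-\nu_j)$. Since $\sigma_j<2$, we have $\beta>0$ and $\kappa>\frac12$. By \eqref{close}, $\val(y_i\phi_{i,0}(0))\ge\beta$. So \eqref{ode} shows that $\phi_{j,a}^{(1)}$ is congruent modulo $\OO$ to the asserted linear term, and that $\val(y_j\phi^{(1)}_{j,a})\ge\beta$. Also $\val G_{ija}^{(N)}\ge N\kappa$. Differentiating \eqref{ode}, we get by induction
\[
 \val\phi_{j,a}^{(N)}\ge\beta+(N-2)\kappa\qquad(N\ge2).
\]
It remains to see that this is at least $\val(N!)$. For $N=2$ this is clear. For $N\ge3$ use $\val(N!)\le\frac{N-1}{p-1}$. If $p\ge5$ this is at most $\frac{N-2}2$. If $p=3$, then $\sigma_j=\frac32$ and $\kappa_j=\frac23\nu_j$, so $\beta+(N-2)\kappa\ge\frac{2N-3}3\ge\frac{N-1}2$.
\end{proof}

\begin{prop}\label{move}
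Let $(\x,\theta)$ be adapted and satisfy \eqref{close}.
\begin{enumerate}
\item[(i)] There are $\x^0\in\B(\x)$ and $\lambda\in\OO^\times$ with $\theta=\lambda\Pi(\x^0)$.
\item[(ii)] The points of $\B(\x)$ at which $\theta$ is special form one polydisk, of the shape $\val(y_j-y_j^*)\ge\epsilon_j$.
\end{enumerate}
\end{prop}
\begin{proof}
By Lemma \ref{linear}, the $\phi_{j,a}$ vary on $\B(\x)$ by amounts of valuation greater than $-\nu_j$. So the reduction of $\omega(\theta)$ on $B_j$ does not change, and the pair stays adapted.

The equations $\phi_{j,0}(y)=0$ read
\[
 y_j=-\frac{\phi_{j,0}(0)+e_j(y)}{\sigma_j\phi_{j,1}(0)},
\]
with $e_j$ analytic and bounded by $1$ on $\B(\x)$. The denominator has valuation $-\nu_j$, and $\nu_j>\kappa_j$. So the right hand side is a contraction of $\B(\x)$. At its fixed point we have $\xi_j=x_j$ in \eqref{adapted}. This proves (i).

The integral element $p^{\nu_j}(\phi^*_j)^p$ is constant modulo $p$ on $\B(\x)$. So $\phi_j^*$ varies by amounts of valuation at least $(1-\nu_j)/p$. By \eqref{ineq} and Lemma \ref{linear}, condition (c) of Proposition \ref{crit} becomes
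\[
 \val\bigl(\phi_{j,0}(0)-\phi_j^*(0)+\sigma_j\phi_{j,1}(0)\,y_j\bigr)\ge\epsilon_j-\nu_j .
\]
This defines a disk $\val(y_j-y_j^*)\ge\epsilon_j$ with $\val y_j^*\ge\kappa_j$, proving (ii).
\end{proof}

\subsection{Degeneration data}\label{lift}

Fix an element of $\Kb$ of each rational valuation, to rescale the coordinates at the vertices. A class $\X$ is then the same as a tree with levels, together with the configuration $(\tau_c)$ at each vertex. At the root the configuration is taken up to $\mathrm{PGL}_2(k)$, elsewhere up to translation. If the levels are integers, a constant $\lambda\in\OO^\times$ normalizes the forms \eqref{omv}: we let $\bar\omega_v$ be the reduction of $\lambda p^{-\ell(v)}\omega_\x$. Then $\gamma$ depends only on $\bar\lambda$, the tree with its levels, and the configurations at the ancestors of $v$.

\begin{defn}
A \emph{degeneration datum} is a class $\X$ with levels in $\{0,\ldots,n-1\}$, together with $\theta\in T/q$, such that for some $\bar\lambda\in k^\times$ and all vertices $v$,
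\begin{equation}\label{datum}
 \theta_v\in p^{\ell(v)}T_v\quad\text{and}\quad p^{-\ell(v)}\theta_v\ \text{ reduces to }\ [\bar\omega_v].
\end{equation}
\end{defn}

This involves only objects over $k$. The constant $\bar\lambda$ is determined by $\theta_{v_0}$.

\begin{thm}\label{lifting}
Let $\X$ be a class and $\theta\in T/q$. The set of $\x\in\X$ at which $\theta$ is special is nonempty if and only if $(\X,\theta)$ is a degeneration datum. It is then equal to $D_4\times\cdots\times D_r$, for the disks attached to any one of its points.
\end{thm}
\begin{proof}
Lift $\theta$ to $T$. A special pair gives a datum by Theorem \ref{structure} and Lemma \ref{lead}. Conversely, \eqref{datum} says that $\theta\in\lambda\Pi(\x)+\m\Lambda$. By Proposition \ref{period} there is a unique $\x^0\in\X$ with $\theta\in\OO^\times\Pi(\x^0)$. The pair $(\x^0,\theta)$ is adapted, with $\phi_{j,0}=0$. So the special points of $\B(\x^0)$ form one polydisk of the stated shape, by Proposition \ref{move}(ii).

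Let $\x\in\X$ be any special point. By Proposition \ref{move}(i) and uniqueness, $\x^0\in\B(\x)$. Hence $\x\in\B(\x^0)$.
\end{proof}

\section{Enumeration of special covers}

A class and a constant $\bar\lambda$ can satisfy \eqref{datum} only if all $[\bar\omega_v]$ are fixed by $\C$. We count the solutions of this condition vertex by vertex, and then sum over the trees. Merging indices can produce an old $\sigma_i=1$ or a new $\sigma_j=2$, with $s_i=1$ or $s_j=1$. In this section we admit such signatures as well. We write $(h)_\rho=h(h-1)\cdots(h-\rho+1)$.

\subsection{The root}

\begin{prop}\label{root}
There are exactly $M(p;\sigma)$ pairs $(\tau,\bar\lambda)\in M_{0,r}(k)\times k^\times$ for which $\bar\lambda\omega_\tau$ is fixed by $\C$.
\end{prop}
\begin{proof}
Take $(\tau_1,\tau_2,\tau_3)=(0,1,\infty)$ and put
\[
 \eta=\frac{dx}{x^{b_1+1}(x-1)^{b_2+1}\prod_{j\ge4}(x-\tau_j)^{b_j}} .
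\]
Up to a constant, $\omega_\tau=z^p\eta$, so $\C\omega_\tau=z\,\C\eta$. By Lemma \ref{exact} with $e=p-b_3$, not all residues of $\eta$ vanish. Therefore $\bar\lambda$ exists exactly if $\Res_{\tau_j}\eta=0$ for all new $j$, and then there are $p-1$ choices.

The solutions $\tau$ are reduced. Indeed, let $(\dot\tau_j)$ be a tangent vector. For a suitable constant $c$, the form $\eta\cdot(c+\sum b_j\dot\tau_j/(x-\tau_j))$ has no residues. It vanishes by Lemma \ref{exact}, again with $e=p-b_3$.

Let $k_i$ be the order of $\eta$ at $\tau_i$. Send $\tau_j$ to infinity and the other points to $u_i\in k$. Up to a nonzero factor, the residue at $\tau_j$ is
\[
 R_j=\Res_\infty\prod_{i\ne j}(u-u_i)^{k_i}\,du .
\]
This is a translation invariant homogeneous polynomial of degree $b_j-1$ in the $u_i$. By \cite{Kap}, the $u_i$ define a morphism $\overline M_{0,r}\to\PP^{r-3}$ which pulls $\OO(1)$ back to the cotangent line $L_j$. On a stable curve it records the configuration on the component carrying $\tau_j$. Thus $R_j$ is a section of $L_j^{b_j-1}$ on $\overline M_{0,r}$.

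These sections have no common zero on the boundary. A singular stable curve has an end component whose set $I$ of markings contains at most one old index. Put the node at infinity and let $G=\prod_{i\in I}(x-\tau_i)^{n_i}$, with $n_i=b_i$ for new $i$ and $n_i=b_i+1$ for old $i$. The form $\prod_{i\in I}(x-\tau_i)^{k_i}dx$ is $dx/G$, multiplied by $(x-\tau_3)^p$ if $3\in I$. This factor only multiplies the residues at new points by nonzero constants. So at a common zero, $dx/G$ has no residue at the new points, hence none at all. As $|I|\ge2$, this contradicts Lemma \ref{exact} with $e=\deg G-1$.

The number of solutions $\tau$ is therefore
\[
 \int_{\overline M_{0,r}}\prod_{j\ge4}(b_j-1)\,c_1(L_j)=(r-3)!\prod_{j\ge4}(b_j-1).\qedhere
\]
\end{proof}

\subsection{The other vertices}

\begin{prop}\label{vertex}
Let $v\ne v_0$ and fix $\gamma$ in \eqref{omv}. Up to translation, there are exactly $((p-1)\sigma_v)_{\rho_v}$ configurations $(\tau_c)$ for which $[\bar\omega_v]$ is fixed by $\C$.
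\end{prop}
\begin{proof}
Write $\rho=\rho_v$, so that $v$ has $\rho+1$ children. If there is an old child $c_0$, we normalize by $\tau_{c_0}=0$ and put
\[
 F^+=xF,\qquad e_c=\delta_{cc_0}-s_c/s_v .
\]
Otherwise we normalize by $\sum s_c\tau_c=0$ and put
\[
 F^+=F,\qquad e_c=-s_c\tau_c/(1+s_v).
\]
In both cases $\tau$ ranges over a vector space of dimension $\rho$, and $\sum e_c=0$. We have $[\bar\omega_v]=\sum e_cz\,dx/(x-\tau_c)$, see \eqref{xz}. By \eqref{cartier} our condition is
\begin{equation}\label{res}
 \Res_{\tau_c}dx/F^+=e_c^p\qquad\text{for all $c$.}
\end{equation}

Let $d=\deg F^+-1\le p-1$ and $F^-=F^+/\prod_c(x-\tau_c)$. For arbitrary $\tau$, let $G$ be the polynomial part of $-F^-\sum_{i=1}^d\sum_ce_c^p\tau_c^i/(ix^i)$. Then
\[
 \vartheta:=F^+\Bigl(\sum_c\frac{e_c^p}{x-\tau_c}-\Bigl(\frac G{F^-}\Bigr)'\Bigr)
\]
is a polynomial in $x$ and $\tau$. Expansion at infinity shows that its degree in $x$ is less than $\rho$. It is homogeneous of degree $d$ in the first case and $d+p$ in the second. Both numbers equal $h:=(p-1)\sigma_v$.

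We claim that $\vartheta=1$ exactly if the $\tau_c$ are distinct and \eqref{res} holds. If two of the $\tau_c$ coincide, then $\vartheta$ vanishes there. If they are distinct, then $\vartheta\,dx/F^+$ has residues $e_c^p$. So \eqref{res} says that $(\vartheta-1)dx/F^+$ has no residues. By Lemma \ref{exact} with $e=d+1-\rho$, this means $\vartheta=1$.

If $\vartheta=0$, then $\sum e_c=0$ over every group of coinciding points. No nonempty sum of new $s_c$ vanishes in $k$, so $\tau=0$. The $\rho$ coefficients of $\vartheta$ are thus forms of degrees $h,h-1,\ldots,h-\rho+1$ without nontrivial common zero. They define a finite flat map $\mathbb A^\rho\to\mathbb A^\rho$ of degree $(h)_\rho$.

The fibre $\vartheta=1$ is reduced. Along a tangent vector $\dot\tau$ the $e_c^p$ are constant, so $\sum_cb_c\dot\tau_c(x-\tau_c)^{-1}dx/F^+$ has no residues. By our normalization, Lemma \ref{exact} applies with $e=b_v+1$. So $\dot\tau=0$.
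\end{proof}

\subsection{The proofs of Theorems A and B}

Suppose all $[\bar\omega_v]$ are fixed by $\C$. Choose the $\theta_v$ from the leaves towards the root. The orders prescribed by the children of $v$ are divisible by $p^{\ell(v)+1}$. So the $\theta_v$ satisfying \eqref{datum} form a coset of $p^{\ell(v)+1}T_v^0$. The number of degeneration data is therefore
\begin{equation}\label{sum}
 N_n(\sigma)=\sum_{(\Gamma,\ell)}M(p;\sigma^\Gamma)\prod_{v\ne v_0}\bigl((p-1)\sigma_v\bigr)_{\rho_v}\ \prod_vp^{(n-1-\ell(v))\rho_v},
\end{equation}
where $\sigma^\Gamma$ is the signature formed by the children of the root. The falling factorials are positive. So a summand vanishes exactly if the root has a new child with $b_c=1$, and such a child is a leaf. Together with Theorems \ref{structure} and \ref{lifting}, this proves Theorem A.

The group $\chi(\ZZ/m)$ acts freely on the data. So Theorem B follows from Theorem \ref{lifting} once we show that
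\begin{equation}\label{goal}
 N_n(\sigma)=M(p^n;\sigma)-M(p^{n-1};\sigma).
\end{equation}
This holds for $n=1$, because $M(1;\sigma)=0$. For a function $N$ of signatures, put
\[
 (SN)(\sigma)=\sum_{\mathcal P}p^{|\mathcal P|-2}\,N\bigl((\sigma_I)_{I\in\mathcal P}\bigr)\prod_{I\in\mathcal P}\bigl((p-1)\sigma_I\bigr)_{|I|-1}.
\]
Here $\mathcal P$ runs over the partitions of $\{1,\ldots,r\}$ which separate $1,2,3$. Turning the vertices of level $n-1$ into leaves, we see from \eqref{sum} that $N_n=SN_{n-1}$ for $n\ge2$. So \eqref{goal} follows by induction from the next lemma.

\begin{lem}
For every $Q$ we have $S\,M(Q)=M(pQ)-M(p)$.
\end{lem}
\begin{proof}
We use Lagrange inversion. Take commuting variables $y_4,\ldots,y_r$ with $y_j^2=0$, and work with finite sums of rational powers of $X$. Put $\partial=X\,d/dX$ and
\[
 A=1+\sum_jy_jX^{s_j},\qquad \Delta_Q=1-(Q-1)\frac{\partial A}A,\qquad t=XA^{1-p}.
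\]
Then $\partial t=t\Delta_p$. Hence the coefficient of $t^a$ in any expression $G$ is the constant term in $X$ of $Gt^{-a}\Delta_p$. For a set $J$ of new indices, the coefficient of $y_J=\prod_{j\in J}y_j$ in $A^h$ is $(h)_{|J|}X^{s_J}$. For old $i$ we obtain
\[
 X^{s_i}/\Delta_p=\sum_J\bigl((p-1)\sigma_{J\cup i}\bigr)_{|J|}\;y_J\,t^{s_{J\cup i}} .
\]
Next let $a\ge1$ and $h=(p-1)a$. The coefficient of $t^a$ in $XA$ is that of $X^{a-1}$ in $A^{h+1}\Delta_p$. Since $A^h\partial A=\partial(A^{h+1})/(h+1)$, this is $p/(h+1)$ times that of $X^{a-1}$ in $A^{h+1}$. Thus
\[
 A^p=XA/t=1+C,\qquad C=p\sum_{J\ne\emptyset}\bigl((p-1)\sigma_J\bigr)_{|J|-1}\;y_J\,t^{s_J}.
\]

The factorial in $M(Q)$ amounts to ordering the new blocks, and each new block contributes the factor $(Q-1)s_J-1$. So $S\,M(Q)$ is the coefficient of $y_4\cdots y_r\,t$ in
\[
 \frac{p(Q-1)\,X^{s}\Delta_p^{-3}}{1+C-(Q-1)\,t\,dC/dt}=\frac{p(Q-1)\,X^s}{A^p\,\Delta_p^2\,\Delta_{pQ}},\qquad s=s_1+s_2+s_3 .
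\]
Multiplying by $t^{-1}\Delta_p$ gives
\[
 \frac{p(Q-1)X^{s-1}}{A\,\Delta_p\,\Delta_{pQ}}=X^{s-1}\Bigl(\frac{pQ-1}{A\Delta_{pQ}}-\frac{p-1}{A\Delta_p}\Bigr).
\]
Finally $A\Delta_Q=1-\sum_j((Q-1)s_j-1)y_jX^{s_j}$. So the coefficient of $y_4\cdots y_r$ in $(Q-1)/(A\Delta_Q)$ is $M(Q)X^{1-s}$, and the lemma follows.
\end{proof}

\subsection{The case $r=4$}

Up to multiplication of $\theta$ by $(\ZZ/q)^\times$, there are
\[
 s_4\,(p^n+p^{n-1}-2)-1
\]
degeneration data. Exactly $p^{n-1}(b_4-1)$ of them have branch points which are distinct modulo $p$. For $n=1$ both numbers equal $b_4-1$, as found in \cite[\S3.5]{W1}.

The signature $(0,0,\frac12,\frac32)$, which occurs in \cite{O2}, can be checked by hand. Here $Z$ is the $w$-line with the involution $w\mapsto-w$. The points $x_1,\ldots,x_4$ lie below $\pm1$, $\pm c$, $\infty$, $0$, and $\theta$ is given by
\[
 \Bigl(\frac{w-1}{w+1}\Bigr)^{\alpha}\Bigl(\frac{w-c}{w+c}\Bigr)^{\beta},\qquad\alpha,\beta\in\ZZ_p .
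\]
The form $\omega(\theta)$ vanishes at $w=0$ exactly if $c=-\beta/\alpha$. All levels are less than $n$ exactly if $c\ne0,\infty,\pm1$ in $\PP^1(\ZZ/q)$. Identifying $c$ with $-c$ leaves $(p^n+p^{n-1}-4)/2$ data, in agreement with the formula.

\end{document}
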